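\documentclass[aps,pra,amssymb]{revtex4-1}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\erf}{\mathrm{erf}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\KA}{K_{\mathrm{A}}}
\newcommand{\KB}{K_{\mathrm{B}}}
\newcommand{\KF}{K_{\mathrm{F}}}

\begin{document}

\title{Diffraction in Time: An Exactly Solvable Unitary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A matter wave can be diffracted in time, by a shutter that opens and
  closes, much as it is diffracted in space by a slit. Existing
  descriptions of such a shutter either follow from a Hamiltonian and
  can be solved only for special switching protocols, or can be solved
  for every protocol but have no Hamiltonian behind them. Here, we
  introduce a local, unitary model of an absorbing shutter and solve
  it for an arbitrary initial state and an arbitrary aperture
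  function. In one realization, the propagator is expressed through
  Gaussian orthant probabilities. In another, which covers every
  Lipschitz aperture function up to a constant attenuation, it is a
  single time integral. We also prove that Goussev's exactly solvable
  model coincides with the first realization when the aperture
  function never decreases, that it creates probability for every
  other aperture function, and that the excess can be arbitrarily
  large. An explicit error estimate shows when the older model can
  still be trusted.
\end{abstract}

\maketitle

Interference of massive particles is one of the most direct tests of
quantum mechanics, and it now underlies precision measurements with
atoms and molecules~\cite{CSP09,HGH12}. The apertures used in such
experiments need not be spatial. A shutter that is open for a limited
time spreads the energy of a passing particle, and several openings
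produce fringes. This effect, known as diffraction in time (DIT), has
been observed with cold atoms and neutrons~\cite{SGAD96,Hils98} (see
Ref.~\cite{CGM09} for a review).

The theory of DIT began with Moshinsky~\cite{Mos52}, who considered a
beam released at a time $t_1$ from behind a perfectly absorbing
screen. A general shutter is described by its amplitude transparency,
or aperture function, $0\le\chi(\tau)\le1$. Moshinsky's problem
corresponds to the step function $\chi(\tau)=\Theta(\tau-t_1)$.

Later work has followed three routes. The first represents the shutter
by a time-dependent $\delta$-potential. The dynamics is then unitary,
but solutions are known for only a few switching
laws~\cite{SK88,DMN92} (see the list in Ref.~\cite{BG22}). The second
prescribes the wave at the shutter as a source, and leaves out the
action of the shutter on the incident side~\cite{BZ97,CMM07,BD15}. The
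third is the aperture function model (AFM) of
Goussev~\cite{Gou12,Gou13}, who carried Kottler's black-screen
conditions~\cite{Kot65} over to the time domain and found the
propagator for arbitrary $\chi$. The AFM has since been applied to
wave-packet shaping~\cite{Gou15} and to time gratings~\cite{BG22}. Its
matching conditions, however, involve the wave that would exist
without the shutter, and have not been derived from a
Hamiltonian. Barbier, Beau, and Goussev~\cite{BBG15} identified this
gap and compared the AFM with a two-level atom crossing a thin laser
sheet~\cite{CM06}. They found agreement in a semiclassical regime, but
their unitary model must in general be solved numerically.

In this paper, we construct a model of DIT that is {\it local,
  unitary, and exactly solvable for an arbitrary aperture
  function}. We first solve it for every $\chi$ of bounded variation,
in a realization that contains Moshinsky's shutter. We then solve a
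second realization, whose propagator is a single time integral, linear
in $\chi$. Finally, we settle the status of the AFM: it can be derived
from unitary dynamics {\it if and only if $\chi$ never decreases}. For
any other $\chi$, including every time slit and time grating, it
increases the total probability of some initial states.

We set $\hbar=m=1$ and use the same letter for an operator and its
kernel. The free evolution operator $U_t$ has the kernel
$K_0(x-x',t)$, where $K_0(z,t)=(2\pi it)^{-1/2}e^{iz^2/2t}$. The
shutter is at $x=0$, and we write
\begin{equation}
  \Pi_\pm=\Theta(\pm x)\,,\qquad
  S_\tau=U_{-\tau}\,\sgn(x)\,U_\tau\,,\qquad
  P_\tau=\tfrac12(1+S_\tau)\,.
\end{equation}
Thus $P_\tau$ projects on the states that free motion places to the
right of the shutter at time $\tau$.

As in Ref.~\cite{BBG15}, absorption means transfer to internal states
that are not detected. The wave function $\boldsymbol\Psi(x,\tau)$
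takes values in an internal Hilbert space and obeys the free
Schr\"odinger equation for $x\neq0$. At the shutter, we impose the
vertex conditions (see Ref.~\cite{KS99} for the general static theory)
\begin{equation}
  \boldsymbol\Psi(0^+,\tau)=R(\tau)\,\boldsymbol\Psi(0^-,\tau)\,,
  \qquad
  \partial_x\boldsymbol\Psi(0^+,\tau)
  =R(\tau)\,\partial_x\boldsymbol\Psi(0^-,\tau)\,,
\label{match}
\end{equation}
where $R(\tau)$ is a unitary operator on the internal space. The
particle is prepared and detected in a fixed internal state
$|v\rangle$, which defines the propagator $K$ through
\begin{equation}
  \boldsymbol\Psi(x,0)=\Psi_0(x)|v\rangle\,,\qquad
  \langle v|\boldsymbol\Psi(x,t)\rangle
  =\int_{-\infty}^{+\infty}\ud x'\,K(x,x';t)\Psi_0(x')\,.
\end{equation}
Equation~(\ref{match}) makes the total probability current continuous
at the shutter. Hence the norm of $\boldsymbol\Psi$ is conserved, the
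solution is unique, and
\begin{equation}
  \|K\Psi_0\|\le\|\Psi_0\|\,.
\label{contr}
\end{equation}

While $R$ is constant, the evolution operator is $GU_tG^\dagger$, with
$G=\Pi_-+R\,\Pi_+$. A wave of any energy is then transmitted without
reflection, and its detectable amplitude is multiplied by
$\langle v|R|v\rangle$. The aperture function is therefore
\begin{equation}
  \chi(\tau)=\langle v|R(\tau)|v\rangle\,.
\label{chi}
\end{equation}
If the jump of $G$ is smoothed over a thin layer, the Hamiltonian
becomes $\frac12(-i\partial_x-\mathcal{A})^2$, with the matrix vector
potential $\mathcal{A}=iG\,\partial_xG^\dagger$. The smoothed $G$
converges strongly as the layer shrinks, so Eq.~(\ref{match})
describes the zero-width limit of this layer.

Our first realization of Eq.~(\ref{chi}) is a {\it blade} moving
across the beam. The beam is divided into degenerate channels
$s\in[0,1]$, and channel $s$ is closed whenever $\chi(\tau)<s$. Let
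$\chi$ have bounded variation; this includes all piecewise smooth and
staircase functions. By the coarea formula, almost every channel is
then closed during finitely many successive intervals
$(a_j,b_j)\subset(0,t)$, with $j=1,\ldots,n(s)$. Each channel carries
a detectable level $|0\rangle$ and undetectable levels
$|1\rangle,|2\rangle,\ldots$. In channel $s$, the operator $R$
exchanges $|0\rangle$ and $|j\rangle$ during the $j$th closed
interval, and is the identity otherwise. The state $|v\rangle$ is
$|0\rangle$ spread uniformly over $s$. Equation~(\ref{chi}) holds
because a fraction $\chi(\tau)$ of the channels is open.

The exact propagator of the blade is
\begin{equation}
  \KB=U_t\int_0^1\ud s\;B_{n(s)}\cdots B_2B_1\,,\qquad
  B_j=\tfrac12\big(1+S_{b_j}S_{a_j}\big)\,.
\label{KB}
\end{equation}
To see this, fix $s$. The motion is free outside the closed
intervals. During the $j$th interval, $|0\rangle$ couples only to
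$|j\rangle$, which is empty at time $a_j$. Since
$\langle0|R|0\rangle=0$, the detectable component is multiplied by
\begin{equation}
  \langle0|GU_{b_j-a_j}G^\dagger|0\rangle
  =\Pi_-U_{b_j-a_j}\Pi_-+\Pi_+U_{b_j-a_j}\Pi_+
  =U_{b_j}B_jU_{-a_j}\,.
\end{equation}
Multiplying these factors and projecting on $|v\rangle$ gives
Eq.~(\ref{KB}). For $\chi(\tau)=\Theta(\tau-t_1)$ and a state on the
left, it reduces to Moshinsky's $U_{t-t_1}\Pi_-U_{t_1}$. Strings of
projections are familiar from studies of sudden closing and of arrival
times~\cite{CM05,HY10}. The average over $s$ extends them to partially
open shutters.

Equation~(\ref{KB}) can be rewritten in terms of absolutely convergent
Gaussian integrals. Let $\mathcal{P}_s(y,y')$ be the probability that
a standard Brownian bridge, running from $y'$ to $y$ in time $t$, has
equal signs at $a_j$ and $b_j$ for every $j$. The bridge has mean
$y'+(y-y')\tau/t$ and covariance $\tau(t-\tau')/t$ for
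$\tau\le\tau'$. Hence $\mathcal{P}_s$ is a finite sum of Gaussian
orthant probabilities, and in each quadrant of the $(y,y')$ plane it
is the restriction of an entire function. Continuing from the quadrant
that contains $(x,x')$, we have
\begin{equation}
  \KB(x,x';t)=K_0(x-x',t)\int_0^1\ud s\;
  \mathcal{P}_s\big(e^{-i\pi/4}x,\,e^{-i\pi/4}x'\big)\,,
\label{KBker}
\end{equation}
where the $s$ integral is taken after acting on $\Psi_0$. Indeed, for
an imaginary mass $m=i\lambda^2$, the free kernel is the heat kernel
in the variable $\lambda x$, and the factors $B_j$ are the indicators
of the events above. This gives Eq.~(\ref{KBker}) with $\lambda$ in
place of $e^{-i\pi/4}$. For each $s$, both sides are analytic for
$|\arg\lambda|<\pi/4$, and $m=1$ is the limit
$\lambda\to e^{-i\pi/4}$. The same argument shows that $U_tS_\tau$ has
the kernel $K_0\,\erf\,\Phi_\tau$, with
\begin{equation}
  \Phi_\tau=\frac{x\tau+x'(t-\tau)}{\sqrt{2it\tau(t-\tau)}}\,.
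\label{Phi}
\end{equation}

For example, consider a single pulse of any shape, with $\chi$ rising
from zero and falling back to zero. A channel with $s<\max\chi$ is
open during one interval $(t_1,t_2)$. For $x'<0<x$, the bridge must be
negative at $t_1$ and positive at $t_2$. Plackett's formula for the
bivariate normal distribution~\cite{Pla54} then gives
\begin{equation}
  \mathcal{P}_s=\frac{(1-\erf\,\Phi_{t_1})(1+\erf\,\Phi_{t_2})}{4}
  -\frac1{2\pi}\int_0^\varrho\frac{\ud r}{\sqrt{1-r^2}}
  \exp\left(-\frac{\Phi_{t_1}^2+\Phi_{t_2}^2-2r\Phi_{t_1}\Phi_{t_2}}
  {1-r^2}\right),
\end{equation}
where $\varrho^2=t_1(t-t_2)/[t_2(t-t_1)]$. The remaining channels
transmit nothing.

In general, the dimension of the integrals in Eq.~(\ref{KBker}) grows
with the number of closings. Our second realization, a {\it frequency
  shifter}, avoids this. The internal space is $L^2[0,1]$, the state
$|v\rangle$ is the constant function, and
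\begin{equation}
  R(\tau)=e^{i\varphi(s)-i\omega(s)\tau}\,,\qquad
  \chi(\tau)=\int_0^1\ud s\,e^{i\varphi(s)-i\omega(s)\tau}\,.
\label{shift}
\end{equation}
Every Fourier transform of a complex measure of total variation at
most one has this form: use the polar decomposition of the measure,
and fill any missing weight with two cancelling constants. The class
includes Gaussian, Lorentzian, and triangular slits of unit height,
and the grating $\cos^2(\Omega\tau/2)$. It also includes {\it every}
Lipschitz $\chi$ on $[0,t]$, up to a constant attenuation. Indeed, if
$\chi=\sum_{l\ge0}c_l\cos(\pi l\tau/t)$, then the Cauchy--Schwarz
inequality gives
$\sum_l|c_l|\le|c_0|+\sqrt{t/3}\,\|\dot\chi\|_{L^2}$, and it suffices
to divide $\chi$ by this number.

For $x'<0$, the exact propagator of the frequency shifter is
\begin{equation}
  \KF(x,x';t)=
  \begin{cases}
    \displaystyle\int_0^t\ud\tau\,\chi(\tau)\,
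    \eta(|x'|,\tau;x,t-\tau)\,, & x>0\,,\\[3mm]
    \displaystyle K_0(x-x',t)-K_0(x+x',t)
    +\int_0^t\ud\tau\,C(t-\tau)\,\eta(|x+x'|,\tau;0,t-\tau)\,, & x<0\,,
  \end{cases}
\label{KF}
\end{equation}
where $C(\tau)=\int_0^1\ud s\,e^{i\omega(s)\tau}$ and, with
$t=\tau+\tau'$,
\begin{align}
  \eta(\xi,\tau;\xi',\tau')={}&
  \frac{2(\xi\tau+\xi'\tau')}{t^2}\,K_0(\xi,\tau)K_0(\xi',\tau')
  \nonumber\\
  &+\frac1t\left[1+\frac{i(\xi-\xi')^2}{t}\right]K_0(\xi-\xi',t)\,
  \erfc\left(\frac{\xi\tau'+\xi'\tau}{\sqrt{2it\tau\tau'}}\right).
\label{eta}
\end{align}
The case $x'>0$ follows by reversing $x$ and $x'$ and conjugating
$\chi$ and $C$.

The proof rests on two known facts. A phase jump that grows linearly
in time is gauge equivalent to a static potential step~\cite{AFK04},
and the propagator of a step is an integral over the time spent on one
side of it~\cite{Car93,Yea08,Sok13}. The new point is that the sum
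over channels turns this integral into a linear functional of a
prescribed $\chi$. In channel $s$, write the wave function as $\phi$
for $x<0$ and as $e^{i\varphi-i\omega t}\phi$ for $x>0$. Then $\phi$
and $\partial_x\phi$ are continuous, and $\phi$ evolves in the
potential $-\omega\Theta(x)$. Take the Laplace transform in $t$, with
variable $\gamma$, and put $k=\sqrt{2i\gamma}$ and
$q=\sqrt{2i(\gamma-i\omega)}$, both in the upper half-plane. The
transform of $K_0(z,t)$ is $e^{ik|z|}/k$. Matching at the origin gives
the transform of the propagator of $\phi$,
\begin{equation}
  \frac{2e^{ik|x'|+iqx}}{k+q}\quad(x>0)\,,\qquad
  \frac{e^{ik|x-x'|}-e^{ik|x+x'|}}{k}
  +\frac{2e^{ik|x+x'|}}{k+q}\quad(x<0)\,.
\label{laplace}
\end{equation}
We now use $2/(k+q)=-2i\int_0^\infty\ud y\,e^{i(k+q)y}$ and the fact
that $e^{ik\xi}$ is the transform of $(\xi/\tau)K_0(\xi,\tau)$. By the
convolution theorem, $2e^{ik\xi+iq\xi'}/(k+q)$ is the transform of
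$\int_0^t\ud\tau\,e^{i\omega(t-\tau)}\eta(\xi,\tau;\xi',t-\tau)$,
where
\begin{equation}
  \eta=-2i\int_0^\infty\ud y\,\frac{(\xi+y)(\xi'+y)}{\tau\tau'}\,
  K_0(\xi+y,\tau)K_0(\xi'+y,\tau')\,.
\label{eta2}
\end{equation}
Restoring the factor $e^{i\varphi-i\omega t}$ for $x>0$ and
integrating over $s$ yields Eq.~(\ref{KF}).

To evaluate Eq.~(\ref{eta2}), put $d=\xi-\xi'$, $\theta=\tau\tau'/t$,
$c=(\xi\tau'+\xi'\tau)/t$, and $z=y+c$. The product of the kernels
equals $K_0(d,t)K_0(z,\theta)$, and
$(\xi+y)(\xi'+y)=z^2+zd(\tau-\tau')/t-d^2\theta/t$. The moments
$I_l=\int_c^\infty\ud z\,z^lK_0(z,\theta)$ are
\begin{equation}
  I_0=\tfrac12\erfc\big(c/\sqrt{2i\theta}\big)\,,\qquad
  I_1=i\theta K_0(c,\theta)\,,\qquad I_2=cI_1+i\theta I_0\,,
\end{equation}
and collecting terms gives Eq.~(\ref{eta}). (All of these integrals
converge absolutely when the mass has a small positive imaginary
part. This can be removed at the end by dominated convergence, because
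$\eta=O[(\tau\tau')^{-1/2}]$ at fixed $t$, locally uniformly in $\xi$
and $\xi'$.)

Staircase time gratings can also be solved in closed form. Replace
$\tau$ in Eq.~(\ref{shift}) by $T\lfloor\tau/T\rfloor$. Two channels,
with $\omega=\varphi=0$ and $\omega T=\varphi=\pi$, then give the
grating that is alternately closed and open for a time $T$, which is
the first example of Ref.~\cite{Gou13}. Let $G_n$ be the value of $G$
for $nT<\tau<(n+1)T$. For $t$ in this interval,
\begin{equation}
  K=\int_0^1\ud s\;G_nU_{t-nT}(MU_T)^nG_0^\dagger\,,\qquad
  M=G_j^\dagger G_{j-1}=\Pi_-+\zeta\Pi_+\,,\qquad
  \zeta=e^{i\omega T}\,.
\end{equation}
Denote by $U^\pm_l$ the convolution with $\Theta(\pm x)K_0(x,lT)$. In
momentum space, this is multiplication by the uniformly bounded
function $\frac12e^{-ik^2lT/2}\erfc(\mp k\sqrt{lT/2i})$. Then, for
$|z|<1$,
\begin{equation}
  \sum_{n=0}^\infty z^n(MU_T)^n
  =W\left[\frac{1}{1-zU_T}\,\Pi_-
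    +\frac{\zeta}{1-\zeta zU_T}\,\Pi_+\right]W^{-1}M^{-1}\,,\qquad
  W=\exp\left[-\sum_{l=1}^\infty\frac{z^l}{l}
    \big(U^+_l+\zeta^lU^-_l\big)\right].
\label{spitzer}
\end{equation}
Only one projection acts inside each term of the bracket, however many
slits the grating has. Each coefficient of $z^n$ is therefore a finite
combination of error functions and the momentum-space kernels
$\pm[2\pi i(k-k'\mp i0)]^{-1}$ of $\Pi_\pm$.

Equation~(\ref{spitzer}) is a real-time version of Spitzer's identity
for random walks~\cite{Spi56}, and it follows from the same
Wiener--Hopf argument. The state $\psi=(1-zMU_T)^{-1}\psi_0$ satisfies
\begin{equation}
  (1-zU_T)\Pi_-\psi+\zeta^{-1}(1-\zeta zU_T)\Pi_+\psi=M^{-1}\psi_0\,.
\end{equation}
Since $U_T^l=U_l^++U_l^-$, the operator $W^{-1}(1-zU_T)$ is a function
of the $U^-_l$ alone, and so preserves support in $x<0$. Likewise,
$W^{-1}(1-\zeta zU_T)$ is a function of the $U_l^+$ alone, and
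preserves support in $x>0$. Applying $\Pi_\mp W^{-1}$ thus isolates
each of the two terms, and solving for $\Pi_\mp\psi$ gives
Eq.~(\ref{spitzer}).

We now compare these results with the AFM. Its propagator
is~\cite{Gou13}
\begin{equation}
  \KA=K_0(x-x',t)\left\{\Theta(xx')\big[1-\chi(t)\big]
  +\frac{\chi(0)+\chi(t)}{2}
  +\frac{\sgn(x')}{2}\int_0^t\ud\chi(\tau)\,\erf\,\Phi_\tau\right\},
\end{equation}
where $\chi(0)$ and $\chi(t)$ are limits from within $(0,t)$. By the
remark preceding Eq.~(\ref{Phi}), this is the kernel of
\begin{equation}
  \KA=U_t\left[1-\int\ud\mu(\tau)\,\frac{1-S_\tau S_0}{2}\right],
  \qquad \ud\mu=\ud\chi+\big[1-\chi(t)\big]\delta_t\,,
\label{KA}
\end{equation}
with $\delta_t$ the unit mass at $\tau=t$. We claim that {\it for any
  aperture function of bounded variation, the following statements are
  equivalent:} (i) {\it $\chi$ is non-decreasing on $(0,t)$;} (ii)
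$\KA=\KB$; (iii) {\it $\|\KA\Psi_0\|\le\|\Psi_0\|$ for all $\Psi_0$.}

If (i) holds, then channel $s$ is closed during at most one interval,
$(0,b(s))$. The distribution of $b(s)$ on $(0,t]$ is $\mu$, so
Eq.~(\ref{KB}) becomes Eq.~(\ref{KA}). This proves (ii), and (iii)
follows from (ii) by Eq.~(\ref{contr}).

It remains to show that (iii) fails when (i) does. Let $\Psi_0$ be
smooth, with compact support in $x<0$. Let $f(\tau)$ and $f_1(\tau)$
be the values of $U_\tau\Psi_0$ and $\partial_xU_\tau\Psi_0$ at
$x=0$. Then
\begin{equation}
  \KA\Psi_0=U_t(\Psi_0-D)\,,\qquad
  D=\int\ud\mu(\tau)\,P_\tau\Psi_0\,.
\label{D}
\end{equation}
The continuity equation and an integration by parts give
\begin{equation}
  Q\equiv\langle\Psi_0|D\rangle
  =\int_0^t\ud\tau\,(1-\chi)\,\mathrm{Im}(f^*f_1)\,.
\end{equation}
Since $\|\KA\Psi_0\|^2=\|\Psi_0\|^2-2Q+\|D\|^2$, it is enough to find
a state with $Q<0$. This is a question about negative time-averaged
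currents, of the kind studied in the theory of quantum
backflow~\cite{BM94,EFV05}.

Following Ref.~\cite{Gou19}, we substitute $u=1/\tau$. With
$E=x'^2/2$, define $A(u)=\int\ud x'\,e^{iEu}\Psi_0(x')$. Then
$f=(2\pi i\tau)^{-1/2}A$ and $f_1=iu(2\pi i\tau)^{-1/2}LA$, where $L$
multiplies $e^{iEu}$ by $\sqrt{2E}$. Hence
\begin{equation}
  Q=\frac1{2\pi}\int_{1/t}^\infty\ud u\,\alpha(u)\,
  \mathrm{Re}(A^*LA)\,,\qquad\alpha(u)=1-\chi(1/u)\,.
\label{Q}
\end{equation}
We extend $L$ to $E<0$ by setting $\sqrt{2E}=i\sqrt{2|E|}$. It then
has the representation
\begin{equation}
  LA(u)=-\sqrt{\frac{2i}{\pi}}\int_0^\infty
  \frac{\ud w}{\sqrt w}\,A'(u+w)\,,
\end{equation}
as one checks on exponentials. Thus $Q$ depends only on the values of
$A$ at $u>1/t$. Because $|2E|\le1+E^2$, it is a continuous quadratic
form on the Sobolev space $H^1(1/t,\infty)$.

The functions $A$ that arise from initial states are those whose
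Fourier transforms are smooth and compactly supported in $E>0$. They
are dense in $H^1(1/t,\infty)$. Indeed, a continuous functional
annihilating them is a tempered distribution supported in
$[1/t,\infty)$. Its Fourier transform is the boundary value of a
function analytic in a half-plane, and vanishes on a half-line; it is
therefore zero. Consequently, it suffices to make Eq.~(\ref{Q})
negative with {\it any} $A\in H^1(1/t,\infty)$.

Take $A=\phi(u)e^{-i\kappa^2u/2}$, where $\phi$ is real and smooth,
with compact support in $u>1/t$. On the Fourier component $e^{iEu}$ of
$\phi$, the operator $L$ acts as $i\kappa\sqrt{1-z}$, with
$z=2E/\kappa^2$ and $\mathrm{Re}\sqrt{1-z}\ge0$. For all real $z$, we
have $|\sqrt{1-z}-1+z/2|=\frac12|1-\sqrt{1-z}|^2\le z^2/2$. It follows
that
\begin{equation}
  LA=e^{-i\kappa^2u/2}\left(i\kappa\phi-\frac{\phi'}{\kappa}+r\right),
  \qquad\|r\|\le\frac{2\|\phi''\|}{\kappa^3}\,,
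\end{equation}
and hence
\begin{equation}
  \lim_{\kappa\to\infty}\kappa Q
  =-\frac1{2\pi}\int\ud u\,\alpha\phi\phi'
  =\frac1{4\pi}\int\phi^2\,\ud\alpha\,.
\end{equation}
If (i) fails, then $\ud\alpha$ is not a non-negative measure, and some
$\phi$ makes the last integral negative. Then $Q<0$ for large
$\kappa$, which completes the proof.

This result also shows that the nonlinear dependence of $\KB$ on
$\chi$ cannot be avoided. Every staircase is an affine combination of
the constants $0$ and $1$ and of opening steps. Any propagator that is
affine in $\chi$, and agrees with the free, black-screen, and
Moshinsky propagators in these cases, must therefore equal $\KA$ on
all staircases. It then violates Eq.~(\ref{contr}).

The violation need not be small, and it does not require a special
initial state. As an illustration, consider the grating
$\chi(\tau)=\cos^2(\Omega\tau/2)$. For {\it every} nonzero smooth
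$\Psi_0$ with compact support in $x<0$, and every $t>0$, the
transmitted probability in the AFM diverges with the grating
frequency:
\begin{equation}
  \liminf_{\Omega\to\infty}\frac{\|\Pi_+\KA\Psi_0\|^2}{\sqrt\Omega}
  \ge\frac{\sqrt2}{64}\int_0^t\ud\tau\,|f(\tau)|^2>0\,.
\label{diverge}
\end{equation}
(A similar mechanism makes repeated backflow
unbounded~\cite{FK25}.) To prove this, note that the Schr\"odinger
equation gives $\partial_\tau\langle k|P_\tau\Psi_0\rangle
=(8\pi)^{-1/2}(kf-if_1)e^{ik^2\tau/2}$. Therefore,
\begin{equation}
  \langle k|D\rangle
  =\frac{k\tilde f(k^2/2)-i\tilde f_1(k^2/2)}{\sqrt{8\pi}}\,,\qquad
  \tilde f(E)=\int_0^t\ud\tau\,(1-\chi)f\,e^{iE\tau}\,,
\label{Dk}
\end{equation}
with $\tilde f_1$ defined in the same way. The even part of $D$ has
squared norm
$(4\pi)^{-1}\int_0^\infty\ud E\,|\tilde f_1|^2/\sqrt{2E}$. This is
bounded uniformly in $\Omega$, since $\tilde f_1$ is bounded in both
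$L^\infty$ and $L^2$. The odd part has squared norm
$(4\pi)^{-1}\int_0^\infty\ud E\,\sqrt{2E}\,|\tilde f|^2$, and after
free evolution half of it lies in $x>0$. By the Riemann--Lebesgue
lemma,
$\tilde f(\Omega+E)\to-\frac14\int_0^t\ud\tau\,fe^{iE\tau}$. Fatou's
lemma and Plancherel's theorem now give Eq.~(\ref{diverge}). The
integral there is positive because $A(u)$ is entire and not
identically zero.

For the same grating, Eq.~(\ref{KF}) is exact and obeys
Eq.~(\ref{contr}) at all frequencies. The contrast is easiest to see
for a stationary beam of momentum $k$. A Fourier component
$ce^{-i\omega\tau}$ of $\chi$ produces a sideband of momentum
$q=\sqrt{k^2+2\omega}$. By Eqs.~(\ref{laplace}) and (\ref{Dk}), its
transmission probability is $|c|^2\,4kq/(k+q)^2$ for the frequency
shifter, but $|c|^2(k+q)^2/4kq$ in the AFM.

It is natural to ask why the AFM nevertheless performs well in the
semiclassical regime~\cite{BBG15}. The answer is the following
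estimate. For a normalized state supported in $x<0$, with mean
momentum $p>0$ and momentum standard deviation $\Delta p$,
\begin{equation}
  \|(\KA-\KB)\Psi_0\|\le
  6\sqrt{\frac{\Delta p}{p}}\int_0^1\ud s\,n(s)^2\,.
\label{error}
\end{equation}
The bound does not depend on $t$, on the shape of the wave packet, or
on how abruptly the shutter moves.

To derive it, let $\bar P_\tau=1-P_\tau$, and let
$\beta=\sup_{\tau<\tau'}\|\bar P_{\tau'}P_\tau\Psi_0\|$ be the largest
amplitude for returning to the left. Since Eq.~(\ref{D}) is linear in
$1-\chi$, we have $\KA\Psi_0=U_t\int_0^1\ud s\,\psi_{n(s)}$, where
$\psi_j=\Psi_0-\sum_{l\le j}(P_{b_l}-P_{a_l})\Psi_0$. Next,
\begin{equation}
  1-B_j=P_{b_j}-P_{a_j}+2\bar P_{b_j}P_{a_j}
  =S_{b_j}\bar P_{a_j}+\bar P_{b_j}\,.
\end{equation}
Applying the first form to $\Psi_0$, and the second to the other
$2(j-1)$ terms of $\psi_{j-1}$, we find
$\|B_j\psi_{j-1}-\psi_j\|\le2\beta(2j-1)$. Each $B_j$ is a
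contraction, so summing over $j$ gives
$\|B_n\cdots B_1\Psi_0-\psi_n\|\le2\beta n^2$.

It remains to show that $\beta\le3\sqrt\delta$, where
$\delta=\Delta p/p$. We may assume $\delta\le1$, since
$\beta\le1$. Write $U_\tau\Psi_0=e^{ipx}g(x)$, so that
$\|g'\|=\Delta p$ and $\max|g|^2\le\|g\|\|g'\|=\Delta p$. By Galilean
invariance, we must bound the norm of $U_\sigma\Pi_+g$ on
$x<-p\sigma$, where $\sigma=\tau'-\tau$. The function
$h=\min(px,1)\,\Pi_+g$ satisfies $\|\Pi_+g-h\|\le\sqrt{\delta/3}$ and
$\|h'\|\le p(\delta+\sqrt\delta)$. Let
$\rho(x)=\min[\max(-x,0),p\sigma]$, so that $\rho h=0$ and
$|\rho'|\le1$. The continuity equation gives
$\partial_w\|\rho U_wh\|^2\le2\|\rho U_wh\|\|h'\|$, and hence
$\|\rho U_\sigma h\|\le\sigma\|h'\|$. The norm of $U_\sigma h$ on
$x<-p\sigma$ is thus at most $\|h'\|/p$. Altogether,
$\beta\le\sqrt{\delta/3}+\sqrt\delta+\delta\le3\sqrt\delta$, which
proves Eq.~(\ref{error}).

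The aperture function alone does not determine a shutter, since
Eq.~(\ref{chi}) fixes only one matrix element of $R$. The blade and
the frequency shifter are different devices, and an experiment with a
broad wave packet or fast switching has to specify the coupling to the
undetected states. The frequency shifter has a simple
implementation. For $\chi=\cos^2(\Omega\tau/2)$, one may take
$R=e^{-i\Omega\tau J_z}$ for a spin-1 particle, with $|v\rangle$ fully
polarized perpendicular to the $z$ axis. By the gauge transformation
used above, this describes a particle that enters a uniform magnetic
field through a sharp edge, and is analyzed in a spin state precessing
at the Larmor frequency.

In conclusion, we have formulated a local, unitary model of
diffraction in time and obtained its exact propagator for arbitrary
initial states and aperture functions. The model provides the missing
derivation of the aperture function model for shutters that never
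close further, and we have proved that no such derivation exists in
any other case. For slits and gratings, Eqs.~(\ref{KBker}),
(\ref{KF}), and (\ref{spitzer}) give exact solutions that respect the
probability bound at all switching speeds, and Eq.~(\ref{error})
quantifies when the simpler formula may be used instead.

\begin{thebibliography}{99}

\bibitem{CSP09} A.~D. Cronin, J. Schmiedmayer, and D.~E. Pritchard,
  Rev. Mod. Phys. {\bf 81}, 1051 (2009).

\bibitem{HGH12} K. Hornberger, S. Gerlich, P. Haslinger,
  S. Nimmrichter, and M. Arndt, Rev. Mod. Phys. {\bf 84}, 157 (2012).

\bibitem{SGAD96} P. Szriftgiser, D. Gu\'ery-Odelin, M. Arndt, and
  J. Dalibard, Phys. Rev. Lett. {\bf 77}, 4 (1996).

\bibitem{Hils98} T. Hils {\it et al.}, Phys. Rev. A {\bf 58}, 4784
  (1998).

\bibitem{CGM09} A. del Campo, G. Garc\'ia-Calder\'on, and J.~G. Muga,
  Phys. Rep. {\bf 476}, 1 (2009).

\bibitem{Mos52} M. Moshinsky, Phys. Rev. {\bf 88}, 625 (1952).

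\bibitem{SK88} G. Scheitler and M. Kleber, Z. Phys. D {\bf 9}, 267
  (1988).

\bibitem{DMN92} V.~V. Dodonov, V.~I. Man'ko, and D.~E. Nikonov,
  Phys. Lett. A {\bf 162}, 359 (1992).

\bibitem{BG22} M. Barbier and A. Goussev, New J. Phys. {\bf 24},
  033014 (2022).

\bibitem{BZ97} \v{C}. Brukner and A. Zeilinger, Phys. Rev. A {\bf 56},
  3804 (1997).

\bibitem{CMM07} A. del Campo, J.~G. Muga, and M. Moshinsky, J. Phys. B
  {\bf 40}, 975 (2007).

\bibitem{BD15} M. Beau and T.~C. Dorlas, arXiv:1310.5614.

\bibitem{Gou12} A. Goussev, Phys. Rev. A {\bf 85}, 013626 (2012).

\bibitem{Gou13} A. Goussev, Phys. Rev. A {\bf 87}, 053621 (2013);
  arXiv:1304.5528.

\bibitem{Kot65} F. Kottler, Prog. Opt. {\bf 4}, 281 (1965).

\bibitem{Gou15} A. Goussev, arXiv:1503.00031.

\bibitem{BBG15} M. Barbier, M. Beau, and A. Goussev, Phys. Rev. A
  {\bf 92}, 053630 (2015).

\bibitem{CM06} A. del Campo and J.~G. Muga, arXiv:quant-ph/0607079.

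\bibitem{KS99} V. Kostrykin and R. Schrader, J. Phys. A {\bf 32}, 595
  (1999).

\bibitem{CM05} A. del Campo and J.~G. Muga, arXiv:quant-ph/0506103.

\bibitem{HY10} J.~J. Halliwell and J.~M. Yearsley, J. Phys. A
  {\bf 43}, 445303 (2010).

\bibitem{Pla54} R.~L. Plackett, Biometrika {\bf 41}, 351 (1954).

\bibitem{AFK04} S. Albeverio, S.-M. Fei, and P. Kurasov,
  arXiv:quant-ph/0406158.

\bibitem{Car93} T.~O. de Carvalho, Phys. Rev. A {\bf 47}, 2562 (1993).

\bibitem{Yea08} J.~M. Yearsley, arXiv:0804.2391.

\bibitem{Sok13} D. Sokolovski, arXiv:1301.1244.

\bibitem{Spi56} F. Spitzer, Trans. Am. Math. Soc. {\bf 82}, 323
  (1956).

\bibitem{BM94} A.~J. Bracken and G.~F. Melloy, J. Phys. A {\bf 27},
  2197 (1994).

\bibitem{EFV05} S.~P. Eveson, C.~J. Fewster, and R. Verch, Ann. Henri
  Poincar\'e {\bf 6}, 1 (2005).

\bibitem{Gou19} A. Goussev, Phys. Rev. A {\bf 99}, 043626 (2019).

\bibitem{FK25} C.~J. Fewster and H.~J. Kirk-Karakaya,
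  arXiv:2505.13184.

\end{thebibliography}

\end{document}
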